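\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\C{\mathbb{C}}
\def\pa{\partial}
\def\xb{\bar{x}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Estimates for the Flow of Polynomial Roots]{Sharp Gap Estimates for the Flow of Polynomial Roots Under Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinerberger's equation predicts the gaps between the roots of high derivatives of a real-rooted polynomial.
Kiselev and Tan justified this prediction for trigonometric polynomials of degree $n$, with an error of order $n^{-3/2}$ that decays roughly like $e^{-t}$. They assumed that the initial density is positive and in $H^s$, $s>7/2$, and that the initial error is $O(n^{-1-\epsilon})$.
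We find the sharp form of their theorem and remove the assumption on the polynomial. For $s>5/2$ the error satisfies $\|E^t\|_\infty\le C(\|E^0\|_\infty+tn^{-2})e^{-2t}$, whatever the size of $E^0$. We also obtain the optimal bound in every lower H\"older class; in particular, the rate $n^{-2}$ persists for $s\ge 3/2$.
Our second theorem needs neither positivity nor regularity, and holds on the line as well as on the circle. It bounds the relative error of an individual gap, with an absolute constant, by the initial discrepancy divided by an explicit local parameter of the solution. It follows that irregularities on intermediate scales are evened out at the optimal rate, and that every real-rooted trigonometric polynomial enters the class of Kiselev and Tan after the sharp time $t=1$.
\end{abstract}

\subjclass[2020]{26C10, 35Q70; 30C15, 41A60, 46L54}
\keywords{Zeros of polynomials, gaps between roots under differentiation, nonlocal transport, complex characteristics, saddle point method}

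\maketitle

\section{Introduction}\label{intro}

Differentiation makes the roots of a real-rooted function more regular. The smallest gap cannot shrink, by a theorem attributed to M.~Riesz, and for many entire functions and trigonometric polynomials the roots of high derivatives approach a lattice \cite{FR,FY}. When the number of derivatives is comparable to the degree, the lattice is expected to be only local, with a spacing that changes from place to place. Steinerberger \cite{St} argued that the density of roots should then solve
\begin{equation}\label{maineq}
\pa_t u+\frac1\pi\pa_x\Big(\arctan\frac{Hu}{u}\Big)=0,
\end{equation}
where $H$ is the Hilbert transform. The same equation governs fractional free convolution powers \cite{STao}. Its periodic Cauchy problem was studied in \cite{GB,KT,ALN}.

On the macroscopic scale the picture is well established. Weak convergence of the distribution of roots was proved on the line in \cite{HK,AGP}. On the circle it was proved for arbitrary initial measures by Kabluchko \cite{Kab} and, with viscosity solutions, by Bertucci and Pesce \cite{BP}. These results do not see individual gaps, which are our subject. Consider a real-rooted trigonometric polynomial
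\begin{equation}\label{poly}
p(x)=\prod_{j=1}^{N}\sin\frac{x-x_j}{2},\qquad N=2n,
\end{equation}
on $\S=\R/2\pi\Z$. For $t=k/N$, let $x_j^t\le x_{j+1}^t$ be the roots of $p^{(k)}$, listed with multiplicity so that $x^t_{j+N}=x^t_j+2\pi$. Given a solution $u$ of \eqref{maineq} of mass one, put
\[
d_j^t=x_{j+1}^t-x_j^t,\qquad \xb_j^t=\frac{x_j^t+x_{j+1}^t}{2},\qquad E_j^t=d_j^t-\frac{1}{Nu(\xb_j^t,t)} .
\]
Kiselev and Tan \cite[Theorem 1.2]{KT} proved that if $u_0\in H^s(\S)$, $s>7/2$, is strictly positive, $\|E^0\|_\infty\le Z_0n^{-1-\epsilon}$, and $n$ is large, then
\begin{equation}\label{KTbound}
\|E^t\|_\infty\le C\big(Z_0n^{-1-\epsilon}+n^{-3/2}\min\{t,1\}\big)e^{-t(1+O(n^{-\epsilon/2}))}.
\end{equation}
We are not aware of any later improvement of this estimate. They also asked what happens to irregularities on intermediate scales, whether differentiation eventually brings every polynomial into their class, and what can be said on the line, where the density has a free boundary.

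This paper gives the optimal form of \eqref{KTbound} and takes up these three questions. For a probability measure $\mu_0$ on $\S$ and $z$ in the upper half-plane $\C_+$, define the \emph{transform} of $\mu_0$ by
\begin{equation}\label{f0}
f_0(z)=\frac12\int_\S\cot\frac{z-s}{2}\,d\mu_0(s)=-\frac i2-i\sum_{l\ge1}\hat\mu_0(l)e^{ilz},\qquad \hat\mu_0(l)=\int_\S e^{-ils}d\mu_0(s).
\end{equation}
If $d\mu_0=u_0\,dx$, the boundary value of $f_0$ is $\pi(Hu_0-iu_0)$. Here is our first main result.

\begin{theorem}\label{mainthm1}
Let $0<\alpha\le2$ and $A\ge1$. Let $u_0$ be a continuous probability density on $\S$ such that
\begin{equation}\label{reg}
u_0\ge A^{-1},\qquad |f_0''(z)|\le A(\Im z)^{\alpha-2}\quad\text{for }0<\Im z\le1,
\end{equation}
and let $u$ be the solution of \eqref{maineq} with this initial data. Then for every $n\ge1$, every polynomial \eqref{poly}, and every $t=k/2n>0$,
\begin{equation}\label{mainest}
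\|E^t\|_\infty\le C(\alpha,A)\Big(\|E^0\|_\infty+n^{-1-\alpha}+n^{-2}\big(t^{\alpha-1}+t\big)\Big)e^{-2t}.
\end{equation}
\end{theorem}

\begin{remark}
1. For $\alpha<2$, the second condition in \eqref{reg} describes the H\"older--Zygmund class of order $\alpha$, which contains $C^\alpha$ and $H^{\alpha+1/2}$. For $\alpha=2$ it holds when $u_0\in H^s$, $s>5/2$. Since $t\ge1/2n$, we obtain for positive $u_0$
\begin{align*}
\|E^t\|_\infty&\le C\big(\|E^0\|_\infty+tn^{-2}\big)e^{-2t}&&\text{if }u_0\in H^s,\ s>5/2,\\
\|E^t\|_\infty&\le C\big(\|E^0\|_\infty+(1+t)n^{-2}\big)e^{-2t}&&\text{if $u_0$ is Lipschitz or in }H^{3/2}.
\end{align*}
2. The polynomial may have multiple roots or gaps of order one.\\
3. Each term in \eqref{mainest} is attained, as is the factor $e^{-2t}$. For merely continuous $u_0$, the linear dependence on $\|E^0\|_\infty$ can fail. The examples are given in Section~\ref{sharp}.
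\end{remark}

Where $u$ vanishes the error $E^t$ is not defined, so without positivity one has to look for a local statement. Let $\mu_0$ be an arbitrary probability measure on $\S$. We also allow the \emph{line setting}, in which $\mu_0$ is a probability measure on $\R$, $f_0(z)=\int(z-s)^{-1}d\mu_0(s)$, $p$ is a real-rooted algebraic polynomial of degree $N$, and $t=k/N<1$. Write $g_0=1/f_0$. For real $x$ and $t>0$, the characteristic equation
\begin{equation}\label{char}
\omega=x+tg_0(\omega)
\end{equation}
has at most one solution $\omega=\omega(x,t)$ in $\C_+$. Where it exists, we set
\begin{equation}\label{defm}
f(x,t)=f_0(\omega),\qquad u(x,t)=-\frac1\pi\Im f,\qquad m(x,t)=k\,\frac{(\Im f)^2}{|f|^2}\,\big|1-tg_0'(\omega)\big|,
\end{equation}
and elsewhere we set $m=0$. The formula for $u$ is the familiar subordination form of the solution, cf. \cite{HK,Kab,STao}. We take it as the definition of $u$ throughout, and check in Section~\ref{pde} that for regular data it gives the classical solution. The initial fit is now measured by the discrepancy
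\[
\Delta=1+\sup_I\big|\#\{j:x_j\in I\}-N\mu_0(I)\big|,
\]
where $I$ runs over arcs of $\S$, or over intervals of $\R$.

\begin{theorem}\label{mainthm2}
There is an absolute constant $C$ with the following property. For any $\mu_0$, $p$ and $k\ge1$ as above, on the circle or on the line, every gap of $p^{(k)}$ such that $m(\xb_j^t,t)\ge C\Delta$ satisfies
\[
\big|Nu(\xb_j^t,t)\,d_j^t-1\big|\le\frac{C\Delta}{m(\xb_j^t,t)} .
\]
\end{theorem}

To see what happens at a free boundary, let $\mu_0$ be the semicircle law on $[-2,2]$ and let the roots of $p$ be its quantiles, so that $\Delta=O(1)$. At $x=2\sqrt{1-t}\cos\theta$ we have $g_0(\omega)=e^{i\theta}/\sqrt{1-t}$ and $m\ge t(N-k)\sin^3\theta$. For $t\gtrsim1$ this lower bound is comparable to the predicted number of roots between $x$ and the nearer edge. So the theorem applies until this number is of order one. On the circle we draw the following consequences.

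\begin{corollary}\label{cor}
{\rm(i)} If $u_0$ satisfies \eqref{reg}, then $\|E^t\|_\infty\le C\Delta/(nk)$ for all $k\ge C\Delta$, where $C=C(\alpha,A)$.

{\rm(ii)} If $u_0$ is continuous and positive, and $n\|E^0\|_\infty\to0$ along a sequence of polynomials with $n\to\infty$, then $\sup_{t\ge0}n\|E^t\|_\infty\to0$.

{\rm(iii)} Let $\tau>1$, let $p$ be any polynomial \eqref{poly}, and take $\mu_0=N^{-1}\sum\delta_{x_j}$. Then for $t\ge\tau$ we have $u(\cdot,t)\ge c(\tau)>0$, $\|u(\cdot,t)\|_{C^r}\le C(\tau,r)$ for all $r$, and $\|E^t\|_\infty\le C(\tau)n^{-2}$.
\end{corollary}

By (i), an imbalance of $\Delta$ roots is evened out after $O(\Delta)$ differentiations. By (iii), every polynomial enters the class considered in \cite{KT}. No time $\tau<1$ has this property, because the $k$th derivative of $\sin^N(x/2)$ has a multiple root for $k\le N-2$.

The proofs use two arguments in place of the near and far field expansions of \cite{KT}. For large $k$ we apply the saddle point method to Cauchy's formula for $p^{(k)}$. This idea is not new: it was used for limit distributions in \cite{BHS,Kab}, for edge limits with general real-rooted polynomials by Gorin and Kleptsyn \cite{GK}, and for local asymptotics of Appell polynomials by Campbell and Jalowy \cite{CJ}. What we need is a version with absolute constants, whose error is small when the roots are nearly uniform. For small $k$ we keep the insight of \cite{KT} that the errors obey a discrete diffusion. Passing to the mass coordinate turns it into an exact identity, formula \eqref{exact} below.

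Theorem~\ref{mainthm2} says nothing about gaps with $m\lesssim\Delta$, such as the last few gaps at an edge, and we do not claim that its rate is optimal near an edge.

Section~\ref{pde} collects what we need about characteristics. The saddle point estimate and Theorem~\ref{mainthm2} are proved in Section~\ref{saddle}. Section~\ref{properr} treats small times. In Section~\ref{proofT1} we prove Theorem~\ref{mainthm1} and Corollary~\ref{cor}, and Section~\ref{sharp} contains the examples.

\section{The PDE: complex characteristics}\label{pde}

We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. In Section~\ref{localstr} and Section~\ref{saddle} all constants are absolute.

\subsection{Local structure}\label{localstr}
Let $F$ be holomorphic in $\C_+$ with $\Im F<0$, let $k\ge1$, and suppose that
\[
Z(w)=w-k/F(w)
\]
is not constant. For $F=Nf_0$, equation \eqref{char} reads $Z(\omega)=x$. In this case $Z$ is not constant, since $Z(w)/w$ tends to $1$ on the circle and to $1-t$ on the line as $w\to i\infty$.

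\begin{lemma}\label{lem:local}
Suppose that $Z(\omega)=x\in\R$ and $y=\Im\omega>0$. Then $\omega$ is the only solution of this equation in $\C_+$, $\Re Z'(\omega)>0$, and $|1-Z'(\omega)|\le1$. For $|w-\omega|\le y/4$,
\begin{equation}\label{harnack}
|F(w)-F(\omega)|\le2|\Im F(\omega)|\frac{|w-\omega|}{y},\qquad |Z''(w)|\lesssim\frac{|Z'(\omega)|}{y}.
\end{equation}
\end{lemma}

\begin{proof}
A holomorphic map $G:\C_+\to\C_+$ has the Nevanlinna representation
\[
G(w)=a+bw+\int_\R\Big(\frac1{s-w}-\frac{s}{1+s^2}\Big)d\nu(s),\qquad a\in\R,\quad b\ge0,\quad\nu\ge0 .
\]
It gives $|G'(\omega)|\le\Im G(\omega)/y$ and
\begin{equation}\label{harnack2}
|G(w)-G(\omega)|\le2\,\Im G(\omega)\,|w-\omega|/y\qquad\text{for }|w-\omega|\le y/2 .
\end{equation}
The choice $G=-F$ proves the first bound in \eqref{harnack}. Now take $G=k/F$, so that $\Im G(\omega)=y$ and hence $|1-Z'(\omega)|\le1$. Extend $G$ to the lower half-plane by the representation. Then $Z(\omega)=Z(\bar\omega)=x$, and computing the second divided difference we find
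\[
Z(w)-x=(w-\omega)(w-\bar\omega)W(w),\qquad W(w)=\int_\R\frac{d\nu(s)}{(w-s)|s-\omega|^2}.
\]
Since $Z$ is not constant, $\nu\ne0$, and so $\Im W<0$ in $\C_+$. This proves uniqueness and shows that $Z'(\omega)=2iyW(\omega)$ has positive real part. By \eqref{harnack2} for $-W$, we have $|Z(w)-x|\lesssim y|Z'(\omega)|$ for $|w-\omega|\le y/2$. Cauchy's estimate gives the bound on $Z''$.
\end{proof}

In the situation of the lemma we put $R=|\omega-x|$, $\rho=-\Im F(\omega)/\pi$ and $m=\pi\rho y|Z'(\omega)|$. Since $F(\omega)=k/(\omega-x)$,
\begin{equation}\label{ids}
\pi\rho=\frac{ky}{R^2}=\frac{y|F(\omega)|^2}{k},\qquad m=\frac{ky^2}{R^2}|Z'(\omega)| .
\end{equation}
For $F=Nf_0$ we get $\rho=Nu(x,t)$, and $m$ is the parameter in \eqref{defm}.

\subsection{Solutions on the circle}\label{circle}
We construct $\omega$ as an attracting fixed point, as is done for subordination functions in \cite{BB}.

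\begin{lemma}\label{lem:exist}
Let $t>0$, $y_*\ge0$, $B\ge1$, and suppose that $|g_0|\le B$ and $\Im g_0\ge y_*/t+2/B$ in $\Pi=\{\Im w>y_*\}$. Then for $\Im z>-t/B$ the equation $\omega=z+tg_0(\omega)$ has a unique solution $\omega(z,t)\in\Pi$, which is holomorphic in $z$. For real $z$,
\[
\Im\omega\sim t,\qquad u\sim|f|\sim|1-tg_0'(\omega)|\sim1,\qquad m\sim k,
\]
with constants depending only on $B$.
\end{lemma}

\begin{proof}
The map $w\mapsto z+tg_0(w)$ sends $\Pi$ into a compact subset of $\Pi$. It is therefore a strict contraction in the hyperbolic metric and has a unique fixed point, at which its derivative has modulus less than one. The implicit function theorem gives holomorphy. For real $z$, the number $y=\Im\omega$ lies between $2t/B$ and $Bt$. The Schwarz--Pick lemma for $tg_0-i(y_*+t/B):\Pi\to\C_+$ yields
\[
|tg_0'(\omega)|\le\frac{y-y_*-t/B}{y-y_*}\le1-B^{-2}.
\]
The remaining claims follow from \eqref{defm}.
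\end{proof}

The function $f(z,t)=f_0(\omega(z,t))$ is bounded, holomorphic and periodic for $\Im z>-t/B$, and tends to $-i/2$ at $i\infty$. Hence $u(\cdot,t)$ is a real analytic probability density with transform $f(\cdot,t)$. Differentiating the equation for $\omega$, we get
\begin{equation}\label{burgers}
\omega_z=\frac{1}{1-tg_0'(\omega)},\qquad \omega_t=\frac{\omega_z}{f},\qquad f_t=\frac{f_z}{f}.
\end{equation}
On the real axis $\arg f=\arctan(Hu/u)-\pi/2$, so the imaginary part of the last equation is \eqref{maineq}.

Conversely, let $u$ be a positive solution that is smooth for $t>0$ and H\"older continuous up to $t=0$, such as the one constructed in \cite{KT}, and let $f$ be its transform. Then $f_t-f_z/f$ is real on $\R$ and vanishes at $i\infty$, so it is zero. Thus $f$ is constant along the curves $\dot z=-1/f$, which stay in $\C_+$ backward in time. This gives \eqref{char} and \eqref{defm}.

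Lemma~\ref{lem:exist} applies in the following three cases.

(a) \emph{$u_0$ satisfies \eqref{reg} and $t>0$.} For $y=\Im w\ge1$, the function $f_0+i/2$ and its derivatives are $O(e^{-y})$ by \eqref{f0}. Integrating \eqref{reg} in $y$, we see that in all of $\C_+$
\begin{equation}\label{f0est}
|f_0|\sim-\Im f_0\sim1,\qquad |f_0'|^2+|f_0''|+|g_0'|^2+|g_0''|\lesssim y^{\alpha-2}.
\end{equation}
In particular, $u_0$ is H\"older continuous with exponent $\alpha/2$. We can take $y_*=0$ and $B=B(\alpha,A)$. Inserting $g_0=2i+O(e^{-y})$ and $\Im\omega\sim t$ into \eqref{char}, we get first $\Im\omega=2t+O(1)$ and then
\begin{equation}\label{omegalarge}
\omega(x,t)=x+2it+O(te^{-2t}).
\end{equation}

(b) \emph{$u_0$ is continuous and positive and $t\ge\tau>0$.} Here $-\Im f_0\ge\pi\min u_0$ and $|f_0|\lesssim\log(2+1/y)$. So $g_0$ is bounded, $\Im g_0\gtrsim\log^{-2}(2+1/y)$, and any sufficiently small $y_*>0$ works, with $B=B(u_0,\tau)$.

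(c) \emph{$\mu_0$ is arbitrary and $t\ge\tau>1$.} Harnack's inequalities in the variable $e^{iw}$ give $2\tanh(y/2)\le\Im g_0\le|g_0|\le2\coth(y/2)$. We take $y_*>0$ with $2\tau\tanh(y_*/2)>y_*$, and then $B=B(\tau)$.

\section{Estimates for pairs of roots: the saddle point}\label{saddle}

In this section $p$ is a real-rooted algebraic or trigonometric polynomial, $F=p'/p$, and $x_0$ is the midpoint of two consecutive roots of $p^{(k)}$ that are a distance $d\ge0$ apart.

\subsection{A polynomial and its own transform}

\begin{proposition}\label{prop:saddle}
There are absolute constants $\epsilon_0,M>0$ for which the following holds. Suppose that $Z(\omega)=x_0$, with $Z,y,\rho,m$ as in Section~\ref{localstr}. Let $0<\epsilon\le\epsilon_0$ satisfy $\epsilon^2m\ge M$, and put
\begin{equation}\label{theta}
D=\{|w-\omega|\le2\epsilon y\},\qquad \vartheta=\sup_{w\in D}\Big(\frac{y|Z''(w)|}{|Z'(\omega)|}+|1-Z'(w)|^2\Big).
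\end{equation}
Then $|\rho d-1|\lesssim\vartheta/m+e^{-\epsilon^2m/8}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, if $\epsilon_0$ is small then $\vartheta\lesssim1$ and
\begin{equation}\label{univ}
|Z'(w)-Z'(\omega)|\le\tfrac12|Z'(\omega)|\qquad\text{for }|w-\omega|\le5\epsilon y .
\end{equation}

1. \emph{The contour.} Let $L=\epsilon\sqrt m$ and $\beta=(kZ'(\omega))^{1/2}$, so that $|\arg\beta|<\pi/4$ and $|\beta|=R\sqrt m/y$. Define a path $\Gamma$ by
\[
z=x_0+(\omega-x_0)e^{i\sigma},\qquad
\sigma=\sigma(s)=\begin{cases}s/\beta,&|s|\le L,\\ \pm L/\beta+(s\mp L)/|\beta|,&\pm s>L,\end{cases}
\]
stopped at both ends when it meets $\R$. It consists of a central piece $\Gamma_0\subset D$, where $|s|\le L$, and two circular arcs centered at $x_0$. Along $\Gamma$ we have $|\Im\sigma|\le\epsilon$, and therefore
\begin{equation}\label{path}
|z-x_0|\sim R,\qquad |dz/ds|\sim y/\sqrt m,\qquad |z-\omega|\le2y|s|/\sqrt m .
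\end{equation}
Let $\Phi=\log(p(z)/p(\omega))-ik\sigma$. On $\Gamma_0$, the bounds \eqref{harnack} give
\begin{equation}\label{Phi}
\frac{d\Phi}{d\sigma}=iF(z)(Z(z)-x_0)=-\beta^2\sigma\Big(1+O\Big(\frac{|s|}{\sqrt m}\Big)\Big),\qquad \Phi=-\frac{s^2}{2}\Big(1+O\Big(\frac{|s|}{\sqrt m}\Big)\Big).
\end{equation}
Here $|s|/\sqrt m\le\epsilon_0$, and $\Re\beta\ge|\beta|/\sqrt2$. So at the initial point of either arc we have $\Re\Phi\le-L^2/4$, and the derivative of $\Re\Phi$ along the arc with respect to $|s|$ is at most $-L/2$.

On an arc $z=x_0+re^{i\theta}$, the function $\Re\Phi$ equals $\log|p(z)|$ plus a constant. This is a concave function of $\cos\theta$. Indeed, a real root $x_0+a$ contributes $\frac12\log(r^2+a^2-2ra\cos\theta)$, and \eqref{poly} is a limit of real-rooted algebraic polynomials by the product formula for the sine. A concave function lies below its tangent, and
\[
|\cos\theta-\cos\theta_1|\ge\tfrac12|\theta-\theta_1|\sin\theta_1\qquad\text{for }\theta,\theta_1\in[0,\pi].
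\]
Thus the decrease of $\Re\Phi$ along the arc is at least half of what the initial slope predicts. Altogether,
\begin{equation}\label{descent}
\Re\Phi\le-\tfrac14|s|\min\{|s|,L\}\qquad\text{on }\Gamma .
\end{equation}

2. \emph{The integral.} Let $x$ be real with $|x-x_0|\le3/\rho$, and note that $1/\rho=\pi y|Z'(\omega)|/m$ is much smaller than $R$. Put
\[
\zeta=z-x,\qquad d\nu=p(z)\zeta^{-k-1}dz,\qquad I(x)=\int_\Gamma d\nu .
\]
The path $\Gamma$ and its mirror image wind once around $x$, so $p^{(k)}(x)=\frac{k!}{\pi}\Im I(x)$. Along $\Gamma$, the quantity $(k+1)\log\big(1-\frac{x-x_0}{z-x_0}\big)$ differs from its value at $z=\omega$ by
\[
O\big(k|x-x_0||z-\omega|/R^2\big)=O(|s|/\sqrt m),
\]
according to \eqref{ids} and \eqref{path}. Hence $d\nu=a(x)e^{\Phi+O(|s|/\sqrt m)}\beta\,d\sigma$ with some $a(x)\neq0$. Here $|\beta\,d\sigma|=ds$, and $\beta\,d\sigma=ds$ on $\Gamma_0$. By \eqref{Phi} and \eqref{descent}, the ratio $I(x)/a(x)$ is close to $\sqrt{2\pi}$ if $M$ is large. Consequently $I(x)\ne0$ and
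\begin{equation}\label{nubound}
|d\nu|\lesssim|I(x)|\,e^{-|s|\min\{|s|,L\}/8}\,ds .
\end{equation}

3. \emph{The logarithmic derivative.} By \eqref{univ} there is a unique $\omega_x\in D$ with $Z(\omega_x)=x$, and $|\omega_x-\omega|\lesssim y/m$. Let $\lambda(x)=F(\omega_x)=k/(\omega_x-x)$. We claim that
\begin{equation}\label{logder}
\Big|\frac{I'(x)}{I(x)}-\lambda(x)\Big|\lesssim\rho\Big(\frac\vartheta m+e^{-L^2/8}\Big).
\end{equation}
Since $\Gamma$ does not depend on $x$, we have $I'-\lambda I=\int_\Gamma\big((k+1)/\zeta-\lambda\big)d\nu$. On the arcs,
\[
\Big|\frac{k+1}{\zeta}-\lambda\Big|\lesssim\frac{k|z-\omega_x|}{R^2}+\frac1R\lesssim\frac{\rho|s|}{\sqrt m},
\]
so their contribution is acceptable by \eqref{nubound}. On $\Gamma_0$ we integrate by parts. Let
\[
q(z)=\frac{Z(z)-x}{z-\omega_x},\qquad \Psi(z)=\frac\lambda k\Big(1-\frac1{q(z)}\Big).
\]
Using $\zeta F-k=(Z-x)F$, one checks that $(\zeta F-k)\Psi=F-\lambda$. It follows that
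\[
\Big(\frac{k+1}{\zeta}-\lambda\Big)d\nu=d\big[(\zeta\Psi-1)\,p\,\zeta^{-k-1}\big]-\zeta\Psi'\,d\nu .
\]
In $D$ we have $|q|\ge|Z'(\omega)|/2$, $|q'|\le\sup_D|Z''|$ and $|\zeta\lambda/k|\sim1$. Therefore
\[
|\zeta\Psi'|\lesssim\frac{\vartheta}{y|Z'(\omega)|}=\frac{\pi\rho\vartheta}{m},\qquad|\zeta\Psi-1|\lesssim\frac1{|Z'(\omega)|}.
\]
By \eqref{path} and \eqref{nubound}, at the ends of $\Gamma_0$ we have $|p\,\zeta^{-k-1}|\lesssim|I|e^{-L^2/8}\sqrt m/y$. So the boundary terms are $O(\rho|I|e^{-L^2/8})$, and \eqref{logder} is proved.

4. \emph{The gap.} Let $\varrho(x)=-\Im\lambda(x)/\pi$. Then $\varrho(x_0)=\rho$, and $\varrho(x)=\rho(1+O(1/m))$ by \eqref{harnack}. Differentiating $\lambda=k/(\omega_x-x)$ twice, with $d\omega_x/dx=1/Z'(\omega_x)$, we also get
\[
|\varrho''|\lesssim\frac{k|Z''(\omega_x)|}{R^2|Z'(\omega)|^3}+\frac{k|1-Z'(\omega_x)|^2}{R^3|Z'(\omega)|^2}\lesssim\frac{\rho^3\vartheta}{m^2}.
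\]
By \eqref{logder}, the derivative of the phase $-\frac1\pi\arg I(x)$ equals $\varrho(x)+O(\rho(\vartheta/m+e^{-L^2/8}))$, which lies between $\rho/2$ and $2\rho$. Hence the roots of $p^{(k)}$ in $|x-x_0|\le3/\rho$ are simple, they are the points where the phase is an integer, and there is one on each side of $x_0$. The phase increases by exactly one across our gap, and the midpoint rule completes the proof.
\end{proof}

\subsection{Comparison with a given solution}
Let $F_0=Nf_0$ and $Z_0(w)=w-tg_0(w)$. Suppose that $Z_0(\omega_0)=x_0$, and let $y_0,\rho_0,m_0$ be the corresponding quantities. Define $\vartheta_0$ as in \eqref{theta}, but for $Z_0$ and the disc $D_0=\{|w-\omega_0|\le5\epsilon y_0\}$. Put
\[
\delta=\sup_{D_0}\frac{|F-F_0|}{\rho_0|Z_0'(\omega_0)|},\qquad\delta_1=\sup_{D_0}\frac{|\Im(F-F_0)|}{\rho_0}.
\]

\begin{proposition}\label{prop:compare}
There are absolute constants $c,C>0$ such that if $\epsilon\le\epsilon_0$, $\epsilon^2m_0\ge C$ and $\delta\le c\epsilon$, then
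\begin{equation}\label{compare}
|\rho_0d-1|\lesssim\delta_1+\delta\sqrt{\vartheta_0}+\frac{\delta}{\epsilon^2m_0}+\frac{\vartheta_0}{m_0}+e^{-c\epsilon^2m_0}.
\end{equation}
The first three terms on the right are $O(\delta)$.
\end{proposition}

\begin{proof}
In $D_0$ we have $|F|\sim|F_0|\sim|F_0(\omega_0)|$. So by \eqref{ids},
\[
|Z-Z_0|=\frac{k|F-F_0|}{|FF_0|}\lesssim\delta y_0|Z_0'(\omega_0)|,\qquad |F_0'|=\frac{|F_0|^2}{k}|1-Z_0'|\lesssim\frac{\rho_0\sqrt{\vartheta_0}}{y_0}.
\]
By \eqref{univ} for $Z_0$ and Rouch\'e's theorem, $Z(\omega)=x_0$ at some point with $|\omega-\omega_0|\lesssim\delta y_0$. The bound on $F_0'$ then gives $|\rho/\rho_0-1|\lesssim\delta_1+\delta\sqrt{\vartheta_0}$. The disc $D$ lies in $|w-\omega_0|\le4\epsilon y_0$, where Cauchy's estimates yield
\[
|Z'-Z_0'|\lesssim\delta\epsilon^{-1}|Z_0'(\omega_0)|,\qquad y_0|Z''-Z_0''|\lesssim\delta\epsilon^{-2}|Z_0'(\omega_0)| .
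\]
Thus $Z$ is not constant, $m\sim m_0$, and $\vartheta\lesssim\vartheta_0+\delta\epsilon^{-2}$. Proposition~\ref{prop:saddle} now gives \eqref{compare}. The last assertion holds because $\delta_1\le2\delta$ and $\vartheta_0\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
The measure $\sum\delta_{x_j}-N\mu_0$ has total mass zero, and its distribution function is bounded by $\Delta$. Integration by parts gives, in both settings,
\[
|F(w)-F_0(w)|\le\Delta\int_\R\frac{ds}{|w-s|^2}=\frac{\pi\Delta}{\Im w}.
\]
Take $x_0=\xb_j^t$ and $\epsilon=\epsilon_0$. Then $\delta\lesssim\Delta/m_0$. Since $\Delta\ge1$, Proposition~\ref{prop:compare} applies when $m_0\ge C\Delta$, and the right side of \eqref{compare} is $O(\Delta/m_0)$.
\end{proof}

\section{Propagation of errors: small times}\label{properr}

From now on we work on the circle and write
\[
\eta=N\|E^0\|_\infty .
\]
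Unless stated otherwise, $u_0$ satisfies \eqref{reg} and constants depend only on $\alpha$ and $A$.

\subsection{A rough estimate}
The roots of $p'$ are increasing functions of the roots of $p$. This classical fact is also behind the comparison principle of \cite{BP}. We use it in a quantitative form.

\begin{lemma}\label{lem:rough}
The largest gap does not increase under differentiation. If $u_0$ is any positive probability density with modulus of continuity $\varpi$, and $\eta\le1$, then
\[
N\|E^t\|_\infty\le\eta+C\varpi(\sqrt t)\qquad\text{for }0<t\le1,
\]
where $C$ depends only on $\min u_0$ and $\max u_0$.
\end{lemma}

\begin{proof}
By continuity we may assume that the roots are simple. Let $d_j=x_{j+1}-x_j$, and let $y_i\in(x_i,x_{i+1})$ be the roots of $p'$. For $0\le\tau\le1$, put $x_j(\tau)=x_j+\tau d_j$ and let $y(\tau)$ be the zero of $\sum_j\cot\frac{y-x_j(\tau)}{2}$ between $x_i(\tau)$ and $x_{i+1}(\tau)$. Then $y(0)=y_i$ and $y(1)=y_{i+1}$. Implicit differentiation gives
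\begin{equation}\label{average}
y_{i+1}-y_i=\int_0^1\sum_{j=1}^Nw_jd_j\,d\tau,\qquad w_j=\frac1\Sigma\sin^{-2}\frac{y(\tau)-x_j(\tau)}{2},
\end{equation}
where $\Sigma$ is such that $\sum w_j=1$. This proves the first claim.

If $\eta\le1$, all gaps are $O(1/N)$ at all times, and so $\Sigma\gtrsim N^2$. Observe that
\[
\sum_jw_j\sin(x_j(\tau)-y(\tau))=0,\qquad\sum_jw_j\big(1-\cos(x_j(\tau)-y(\tau))\big)=\frac{2N}{\Sigma}\lesssim\frac1N .
\]
Hence, for any $a$, the function $\chi(x)=1-\cos(x-a)$ satisfies $\sum_jw_j\chi(\xb_j)\le\chi(\bar y_i)+C/N$, where $\bar y_i=(y_i+y_{i+1})/2$. By \eqref{average}, a bound $|Nd_j-c_0|\le c_1+c_2\chi(\xb_j)$, valid for all $j$, therefore survives one differentiation if $c_1$ is increased by $Cc_2/N$. Now
\begin{equation}\label{barrier}
|u_0(x)-u_0(a)|\le C\varpi(\sqrt t)\big(1+\chi(x)/t\big).
\end{equation}
So initially such a bound holds with $c_0=1/u_0(a)$, $c_1=\eta+C\varpi(\sqrt t)$ and $c_2=C\varpi(\sqrt t)/t$. After $k=Nt$ steps, the choice $a=\xb_i^t$ gives
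\[
|Nd_i^t-1/u_0(a)|\le\eta+C\varpi(\sqrt t).
\]
Finally, $u(a,t)$ is the Poisson integral of $u_0$ at the point $\omega(a,t)=a+O(t)$. The Poisson integral of $\chi$ at this point is $1-\Re e^{i(\omega-a)}=O(t)$. By \eqref{barrier}, $|u(a,t)-u_0(a)|\le C\varpi(\sqrt t)$.
\end{proof}

\subsection{One differentiation}
Let $v$ be a smooth positive probability density, $\phi=\pi(Hv-iv)$, and let
\[
v^+=v-\frac{1}{\pi N}\pa_x\arg\phi
\]
be the result of one explicit Euler step for \eqref{maineq}. With $x_j$ and $y_j$ the roots of $p$ and $p'$, we measure the errors in terms of mass:
\begin{equation}\label{masserr}
e_j=N\int_{x_j}^{x_{j+1}}v\,dx-1,\qquad e_j^+=N\int_{y_j}^{y_{j+1}}v^+dx-1 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $N\ge4$, $1/N\le\ell\le1$, and suppose that
\[
B^{-1}\le v\le B,\qquad|Hv|\le B,\qquad\|v\|_{C^r}\le B\gamma^2\ell^{-r}\quad(r=2,3,4).
\]
There are $c,C>0$ depending only on $B$ such that if $(\gamma+\|e\|_\infty)\log N\le c$, then
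\[
\|e^+\|_\infty\le\|e\|_\infty+C\gamma\big(\|e\|_\infty+\gamma^2\big)\log^2N+C\gamma^2(N\ell)^{-3}.
\]
\end{lemma}

\begin{proof}
1. \emph{The mass coordinate.} Let $X(\xi)$ be the inverse of $x\mapsto\int_0^xv$, and write $x_j=X(\xi_j)$. Then $\xi_{j+1}-\xi_j=(1+e_j)/N$. The function
\[
Q(\xi,s)=\frac{\sin\frac12(X(\xi)-X(s))}{\sin\pi(\xi-s)}
\]
is smooth, symmetric, $1$-periodic in both variables, and comparable to one. Put $G=\log Q$. The roots of $p'$ correspond to the solutions of $S(\xi)+b(\xi)=0$, where
\[
S(\xi)=\frac\pi N\sum_{j=1}^N\cot\pi(\xi-\xi_j),\qquad b(\xi)=\frac1N\sum_{j=1}^NG_\xi(\xi,\xi_j).
\]
We compare $b$ with
\[
b_0(\xi)=\int_0^1G_\xi(\xi,s)\,ds=\pi\frac{Hv}{v}(X(\xi)).
\]

2. \emph{Estimates of the kernel.} Let $M_r=\|v\|_{C^r}$. Interpolation gives $M_iM_j\lesssim M_{i+j}$, and in particular $M_1\lesssim\gamma/\ell$. For $|\xi-s|\le1/2$, the function $Q$ is the mean of $X'$ between $s$ and $\xi$, multiplied by a fixed smooth function of $X(\xi)-X(s)$ and $\xi-s$. By the chain rule, the $C^r$ norms of $X'$, $Q$ and $G$ are $O(M_r)$. Direct computation shows that
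\begin{gather*}
G_{\xi\xi}=\frac{X''(\xi)}{2}\cot\frac{X(\xi)-X(s)}{2}-\frac{X'(\xi)^2/(4Q^2)-\pi^2}{\sin^2\pi(\xi-s)},\\
G_{\xi s}=\frac{J}{\sin^2\pi(\xi-s)},\qquad J=\frac{X'(\xi)X'(s)}{4Q^2}-\pi^2 .
\end{gather*}
Both numerators over $\sin^2\pi(\xi-s)$ vanish on the diagonal, where $Q=X'/2\pi$. The function $J$ is symmetric, so it vanishes there to second order, and $\|J\|_{C^2}\lesssim M_2$. Thus, for $|\xi-s|\le1/2$,
\begin{align*}
|G_\xi|&\lesssim\min\{M_1,|\xi-s|^{-1}\},&|G_{\xi ss}|&\lesssim\min\{M_3,M_2|\xi-s|^{-1}\},\\
|G_{\xi\xi}|&\lesssim\min\{M_2,M_1|\xi-s|^{-1}\},&|G_{\xi\xi ss}|&\lesssim\min\{M_4,M_2|\xi-s|^{-2}\}.
\end{align*}
Splitting the integrals at $|\xi-s|=\ell$, we obtain for the norms in $L^1(ds)$
\[
\|G_\xi\|_1\lesssim\log N,\quad\|G_{\xi ss}\|_1\lesssim\frac{\gamma^2\log N}{\ell^2},\quad\|G_{\xi\xi}\|_1\lesssim\frac{\gamma\log N}{\ell},\quad\|G_{\xi\xi ss}\|_1\lesssim\frac{\gamma^2}{\ell^3}.
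\]
The trapezoidal rule on each interval $[\xi_j,\xi_{j+1}]$ shows that, for periodic $\psi$,
\begin{equation}\label{trap}
\Big|\frac1N\sum_{j=1}^N\psi(\xi_j)-\int_0^1\psi\Big|\lesssim\|e\|_\infty\|\psi\|_1+N^{-2}\|\psi''\|_1 .
\end{equation}
Since $N\ell\ge1$, we conclude that
\begin{equation}\label{best}
\begin{gathered}
|b-b_0|\lesssim(\|e\|_\infty+\gamma^2)\log N,\qquad N^{-1}|b_0'|\lesssim\gamma\log N,\\
N^{-1}|b'-b_0'|\lesssim\gamma\|e\|_\infty\log N+\gamma^2(N\ell)^{-3}.
\end{gathered}
\end{equation}

3. \emph{An exact identity.} Let $\xi_j(\tau)=\xi_j+\tau(1+e_j)/N$, and let $S_\tau$ be the sum $S$ for these nodes. We keep $b$ fixed. Put
\[
\Sigma(\xi,\tau)=-\frac{S_\tau'(\xi)}{N}=\frac{\pi^2}{N^2}\sum_{j=1}^N\frac{1}{\sin^2\pi(\xi-\xi_j(\tau))},
\]
and let $w_j$ be the share of the $j$th term in this sum. Every point is within $1/N$ of a node, so $\Sigma\ge1$, while $|b'|/N\le1/2$ by \eqref{best}. Hence $S_\tau+b$ has a unique zero $\sigma(\tau)$ between $\xi_i(\tau)$ and $\xi_{i+1}(\tau)$. Since $S_1=S_0$, we have $X(\sigma(0))=y_i$ and $X(\sigma(1))=y_{i+1}$. Implicit differentiation gives
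\[
N\dot\sigma\,\big(\Sigma-b'/N\big)=\Sigma\Big(1+\sum_jw_je_j\Big).
\]
On the other hand, $\phi=v\,(b_0-i\pi)$, so that $v^+dx=\big(1-\frac{b_0'}{N(\pi^2+b_0^2)}\big)d\xi$. Therefore
\begin{equation}\label{exact}
1+e_i^+=\int_0^1\frac{1-b_0'/\big(N(\pi^2+b_0^2)\big)}{1-b'/(N\Sigma)}\Big(1+\sum_jw_je_j\Big)d\tau,
\end{equation}
where all functions are evaluated at $\xi=\sigma(\tau)$.

4. \emph{The value of $\Sigma$.} Fix $\tau$, and let $\xi_l(\tau)$ be the node closest to $\sigma$. For $-N/2<j-l\le N/2$, move $\xi_j(\tau)$ to $\xi_l(\tau)+(j-l)/N$. This node travels at most $\|e\|_\infty|j-l|/N$, and stays at distance $\gtrsim|j-l|/N$ from $\sigma$ modulo one. For equally spaced nodes the sums are explicit, and we get
\[
S_\tau(\sigma)=\pi\cot\pi N(\sigma-\xi_l(\tau))+O(\|e\|_\infty\log N),\qquad\Sigma=\frac{\pi^2}{\sin^2\pi N(\sigma-\xi_l(\tau))}+O(\|e\|_\infty).
\]
Since $S_\tau(\sigma)=-b$ is bounded, \eqref{best} yields
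\[
\Sigma=\pi^2+b_0^2+O\big((\|e\|_\infty+\gamma^2)\log N\big).
\]
By \eqref{best} again, the fraction in \eqref{exact} is $1+O\big(\gamma(\|e\|_\infty+\gamma^2)\log^2N+\gamma^2(N\ell)^{-3}\big)$. As $|\sum w_je_j|\le\|e\|_\infty$, the lemma follows.
\end{proof}

\subsection{The initial layer}
To iterate Lemma~\ref{lem:step}, we first smooth the data on the scale $h=1/N$. Let
\[
\tilde f_0(z)=2f_0(z+ih)-f_0(z+2ih),
\]
and let $\tilde u_0=-\Im\tilde f_0/\pi$ on $\R$. The difference $f_0-\tilde f_0$ is a second difference of $f_0$. So \eqref{f0est} and Cauchy's estimates give, for $y=\Im z\ge0$,
\begin{equation}\label{smooth}
|\tilde f_0-f_0|\lesssim h^\alpha,\qquad|\tilde f_0'|\lesssim(y+h)^{\alpha/2-1},\qquad|\tilde f_0^{(r)}|\lesssim(y+h)^{\alpha-r}\quad(r\ge2).
\end{equation}
For large $N$, the function $\tilde u_0$ is a probability density that satisfies \eqref{reg} with a comparable constant, and $\tilde g_0=1/\tilde f_0$ obeys the same derivative bounds for $y\lesssim1$. Let $e^0$ be the errors \eqref{masserr} of $p$ for $v=\tilde u_0$. If $\eta\le1$, the midpoint rule and \eqref{smooth} show that
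\begin{equation}\label{e0}
\|e^0\|_\infty\lesssim\eta+N^{-\alpha}.
\end{equation}

\begin{proposition}\label{prop:layer}
If $N$ is sufficiently large, $\eta\le N^{-\alpha/5}$ and $1\le k\le N^{\alpha/10}$, then
\[
N\|E^t\|_\infty\lesssim\eta+N^{-\alpha}+N^{-1}t^{\alpha-1}.
\]
\end{proposition}

\begin{proof}
Let $\tilde\omega$ and $\tilde f$ correspond to the data $\tilde f_0$, and write $\ell=t+h$. For real $x$, both $\omega$ and $\tilde\omega$ have imaginary parts comparable to $t$. Subtracting their equations and using \eqref{f0est}, we get $|\tilde\omega-\omega|\lesssim th^\alpha+t^{\alpha/2}|\tilde\omega-\omega|$. Here $t$ is small, and $1/f=(\omega-x)/t$, so
\begin{equation}\label{ftilde}
|\tilde f-f|\lesssim h^\alpha .
\end{equation}

Let $\pa^r$ denote any derivative of order $r$ in $(x,t)$. Differentiating $\tilde\omega=x+t\tilde g_0(\tilde\omega)$ and using \eqref{smooth}, we find by induction that $|\pa\tilde\omega|\lesssim1$ and $|\pa^r\tilde\omega|\lesssim\ell^{\alpha/2+1-r}$ for $r\ge2$. Introduce the corrector
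\[
f_1=\tfrac12\pa_x\log\tilde\omega_x=\tfrac12t\,\tilde g_0''(\tilde\omega)\,\tilde\omega_x^2 .
\]
The chain rule gives
\begin{equation}\label{derbounds}
|\pa\tilde f|\lesssim\ell^{\alpha/2-1},\qquad|\pa^r\tilde f|\lesssim\ell^{\alpha-r}\quad(r\ge2),\qquad|\pa^rf_1|\lesssim\ell^{\alpha-1-r}\quad(r\ge0).
\end{equation}
By \eqref{burgers}, $\tilde f_{tt}=(\tilde f_x/\tilde f^2)_x$ and $\pa_t\log\tilde\omega_x=2f_1/\tilde f-\tilde f_x/\tilde f^2$. Hence
\begin{equation}\label{corr}
\tfrac12\tilde f_{tt}+\pa_tf_1=(f_1/\tilde f)_x .
\end{equation}

Put $\phi_k=(\tilde f+hf_1)(\cdot,kh)$ and $v_k=-\Im\phi_k/\pi$. The function $f_1$ extends holomorphically to $\C_+$ and vanishes at $i\infty$, and $h|f_1|\lesssim\ell^\alpha$ is small. So $v_k$ is a probability density with transform $\phi_k$, and $v_0=\tilde u_0$. It satisfies the assumptions of Lemma~\ref{lem:step} on $v$, with $\ell=(k+1)h$ and $\gamma=\gamma_k=\ell^{\alpha/2}\lesssim N^{-2\alpha/5}$. Taylor's formula and \eqref{derbounds} give
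\begin{align*}
\phi_{k+1}-\phi_k&=h\tilde f_t+h^2\big(\tfrac12\tilde f_{tt}+\pa_tf_1\big)+O(h^3\ell^{\alpha-3}),\\
h\,\pa_x\log\phi_k&=h\tilde f_x/\tilde f+h^2(f_1/\tilde f)_x+O(h^3\ell^{\alpha-3}).
\end{align*}
The main terms agree by \eqref{burgers} and \eqref{corr}. Taking imaginary parts, we obtain
\[
|v_{k+1}-v_k^+|\lesssim h^3\ell^{\alpha-3}=N^{-\alpha}(k+1)^{\alpha-3}.
\]

Let $e^k$ be the errors \eqref{masserr} of $p^{(k)}$ for $v=v_k$. All gaps are $O(1/N)$ by Lemma~\ref{lem:rough}. So as long as $\|e^k\|_\infty\log N$ is small, Lemma~\ref{lem:step} yields
\[
\|e^{k+1}\|_\infty\le(1+C\gamma_k\log^2N)\|e^k\|_\infty+C\gamma_k^3\log^2N+CN^{-\alpha}(k+1)^{\alpha-3}.
\]
Summing over $k\le N^{\alpha/10}$, we have $\sum\gamma_k\log^2N\lesssim1$ and $\sum\gamma_k^3\log^2N\lesssim N^{-\alpha}$. By induction and \eqref{e0},
\[
\|e^k\|_\infty\lesssim\eta+N^{-\alpha}\sum_{i=1}^ki^{\alpha-3}\lesssim\eta+N^{-\alpha}(1+k^{\alpha-1}).
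\]
The middle expression is $O(N^{-\alpha/5})$, so the smallness condition persists. Finally, \eqref{ftilde}, \eqref{derbounds} and the midpoint rule show that
\[
1+e_j^k=Nd_j^t\,u(\xb_j^t,t)+O\big(h^\alpha+h\ell^{\alpha-1}+h^2\ell^{\alpha-2}\big).
\]
Since $h\le\ell\sim t$, $u\sim1$ and $N^{-\alpha}k^{\alpha-1}=N^{-1}t^{\alpha-1}$, this completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{mainthm1}}\label{proofT1}

Beyond the initial layer we use Proposition~\ref{prop:compare}. For this we have to compare $f_0$ with the transform $f_p=p'/(Np)$ of the empirical measure $\mu_p=N^{-1}\sum\delta_{x_j}$. Put $\bar\eta=\min\{1,\eta+N^{-\alpha}\}$.

\begin{lemma}\label{lem:quad}
If $\bar\eta$ is sufficiently small, then for $N^{\alpha/20-1}\le y=\Im z\le1$,
\[
|\Im(f_p-f_0)(z)|\lesssim\bar\eta,\qquad|(f_p-f_0)(z)|\lesssim\bar\eta\log(2/y).
\]
For $y\ge1$ we have $|(f_p-f_0)(z)|\lesssim\bar\eta e^{-y}$, with no restriction on $\bar\eta$.
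\end{lemma}

\begin{proof}
Let $\bar\eta$ be small, and define $v=\tilde u_0/(1+e_j^0)$ on $[x_j,x_{j+1})$. This is a probability density that gives mass $1/N$ to every gap, and $|v-\tilde u_0|\lesssim\bar\eta$ by \eqref{e0}. Let $K(s)=\frac12\cot\frac{z-s}{2}$. Then
\[
\|\Im K\|_1=\pi,\qquad\|K\|_1\lesssim\log(2/y),\qquad\|K^{(l)}\|_1\lesssim y^{-l}\quad(l\ge1).
\]
By these bounds and \eqref{smooth}, the first two claims hold with the transform $f_v$ of $v$ in place of $f_p$. So it suffices to show that $|f_p-f_v|\lesssim\bar\eta$.

Let $V$ be the primitive of $Nv$ with $V(x_j)=j$. Let $\beta_r$ be the $1$-periodic functions of mean zero such that $\beta_1(s)=s-\lfloor s\rfloor-\frac12$ and $\beta_{r+1}'=\beta_r$. Define $\psi_1=K'$ and $\psi_{r+1}=-N^{-1}(\psi_r/\tilde u_0)'$. Integration by parts gives
\begin{gather*}
N(f_p-f_v)(z)=\int_\S\beta_1(V)\psi_1,\\
\int_\S\beta_r(V)\psi_r=\int_\S\beta_r(V)\psi_r\Big(1-\frac{v}{\tilde u_0}\Big)+\int_\S\beta_{r+1}(V)\psi_{r+1}.
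\end{gather*}
We can write $\psi_r=N^{1-r}\sum_{l=1}^ra_{r,l}K^{(l)}$, where $a_{r,l}$ is a sum of products of derivatives of $1/\tilde u_0$ of total order $r-l$. By \eqref{smooth}, $|a_{r,l}|\lesssim N^{r-l}$ in all cases, and $|a_{r,l}|\lesssim N^{r-l-\alpha}$ if $r-l\ge2$. Since $Ny\ge N^{\alpha/20}$,
\[
N^{-1}\|\psi_r\|_1\lesssim N^{-\alpha}+(Ny)^{1-r}.
\]
This is bounded for each $r$, and it is $O(N^{-\alpha})$ for $r=21$. Twenty integrations by parts therefore give $|f_p-f_v|\lesssim\bar\eta$.

The last claim follows from the case $y=1$ by the Schwarz lemma in the variable $e^{iz}$. If $\bar\eta$ is not small, it is immediate from \eqref{f0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm1}]
We have to show that
\begin{equation}\label{goal}
N\|E^t\|_\infty\lesssim\big(\eta+N^{-\alpha}+N^{-1}(t^{\alpha-1}+t)\big)e^{-2t}.
\end{equation}
By case (a) of Section~\ref{circle}, the quantities in Proposition~\ref{prop:compare} satisfy $y_0\sim t$, $\rho_0\sim N$, $|Z_0'(\omega_0)|\sim1$ and $m_0\sim Nt$. In particular, the left side of \eqref{compare} is comparable to $N|E_j^t|$. Below we choose a small $\eta_0$, a large $T$, and then a large $N_0$, all depending only on $\alpha$ and $A$.

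1. \emph{The far range: $t\ge T+\log N$.} Up to a constant factor,
\[
p(x)=e^{-inx}\prod_{j=1}^N\big(1-e^{i(x-x_j)}\big)=\sum_{l=0}^Nq_le^{i(l-n)x},
\]
where $q_0=1$, $q_1=-N\hat\mu_p(1)$ and $|q_l|\le N^l$. Hence $p^{(k)}$ is the real part of a constant multiple of
\[
P(x)=e^{-inx}\sum_{l=0}^nq_l(1-l/n)^ke^{ilx}.
\]
We have $(1-l/n)^k\le e^{-2lt}$, and $Ne^{-2t}$ is small. Therefore
\[
-N^{-1}\pa_x\arg P=\tfrac12+(1-1/n)^k\,\Re\big(\hat\mu_p(1)e^{ix}\big)+O(Ne^{-4t}).
\]
On the other hand, \eqref{f0} and \eqref{omegalarge} give
\[
\pi u(x,t)=\tfrac12+e^{-2t}\,\Re\big(\hat\mu_0(1)e^{ix}\big)+O(te^{-4t}).
\]
Here $|(1-1/n)^k-e^{-2t}|\lesssim tN^{-1}e^{-2t}$ and $e^{-2t}\le N^{-2}$. Letting $y\to\infty$ in Lemma~\ref{lem:quad}, we also get $|\hat\mu_p(1)-\hat\mu_0(1)|\lesssim\bar\eta$. The gaps have length $O(1/N)$, so for $x$ in the $j$th gap
\[
-\pa_x\arg P=\pi Nu(\xb_j^t,t)\Big(1+O\big((\bar\eta+tN^{-1})e^{-2t}\big)\Big).
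\]
The integral of the left side over the gap is $\pi$, and \eqref{goal} follows.

\smallskip
From now on $t\le T+\log N$. The largest gap does not increase, so $N\|E^t\|_\infty\le\eta+C$ at all times. This proves \eqref{goal} if $N\le N_0$, and also if $\eta\ge\eta_0$ and $t\le T$. We may thus assume that $N>N_0$, and that either $\eta<\eta_0$ or $t>T$.

2. \emph{The middle range: $1\le t\le T+\log N$.} Take $\epsilon=\epsilon_0/t$ in Proposition~\ref{prop:compare}. The disc $D_0$ has bounded radius, so on it $\Im w\gtrsim1$ and $\Im w=2t+O(1)$ by \eqref{omegalarge}. From Lemma~\ref{lem:quad} and \eqref{f0} we obtain
\[
\delta\lesssim\bar\eta e^{-2t},\qquad\vartheta_0\lesssim t^2e^{-2t},\qquad\epsilon^2m_0\sim N/t .
\]
The ratio $\delta/\epsilon\lesssim\bar\eta te^{-2t}$ is small in either of our two cases, and $N/t$ is large. So \eqref{compare} gives
\[
N\|E^t\|_\infty\lesssim\bar\eta e^{-2t}+tN^{-1}e^{-2t}+e^{-cN/t}.
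\]
The last term is at most $N^{-1}e^{-2t}$ if $N_0$ is large.

3. \emph{The short range: $t\le1$.} Here $\eta<\eta_0$. Lemma~\ref{lem:rough} gives $N\|E^t\|_\infty\le\eta+Ct^{\alpha/4}$, which proves \eqref{goal} if $\eta\ge t^{\alpha/4}$. Suppose then that $\eta<t^{\alpha/4}$. If $k\le N^{\alpha/10}$, we have $t\le N^{-4/5}$ and $\eta\le N^{-\alpha/5}$, and Proposition~\ref{prop:layer} applies.

If $k>N^{\alpha/10}$, take $\epsilon=\epsilon_0$ in Proposition~\ref{prop:compare}. On $D_0$ we have $\Im w\sim t$, so Lemma~\ref{lem:quad} and \eqref{f0est} yield
\[
\delta_1\lesssim\bar\eta,\qquad\delta\lesssim\bar\eta\log(2/t),\qquad\vartheta_0\lesssim t^\alpha .
\]
Since $\eta\le\eta_0^{1/2}t^{\alpha/8}$, the number $\delta\lesssim\eta_0^{1/2}+N^{-\alpha}\log N$ is small. By \eqref{compare},
\[
N\|E^t\|_\infty\lesssim\bar\eta+\bar\eta\log\frac2t\,\Big(t^{\alpha/2}+\frac1k\Big)+\frac{t^\alpha}{k}+e^{-ck}\lesssim\bar\eta+N^{-1}t^{\alpha-1}.
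\]
This proves \eqref{goal} in the last remaining case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorem~\ref{mainthm2} and case (a) of Section~\ref{circle}.

In part (ii), all initial gaps have $u_0$-mass $(1+o(1))/N$, so $\Delta=o(n)$. For any fixed $\tau\in(0,1)$, Theorem~\ref{mainthm2} and case (b) give $\sup_{t\ge\tau}n\|E^t\|_\infty\to0$. By Lemma~\ref{lem:rough}, $\sup_{t\le\tau}n\|E^t\|_\infty\le o(1)+C\varpi(\sqrt\tau)$. It remains to let $\tau\to0$.

In part (iii), $\Delta=1$ and we are in case (c). The bounds on $u$ follow from Lemma~\ref{lem:exist} and Cauchy's estimates, since $f(\cdot,t)$ is bounded in $\Im z>-1/B$. For large $n$, Theorem~\ref{mainthm2} gives $\|E^t\|_\infty\le C(\tau)/(nk)\le C(\tau)n^{-2}$. For bounded $n$ the estimate is trivial.
\end{proof}

\section{Sharpness of the estimates}\label{sharp}

\subsection{The first Fourier mode}
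Each differentiation multiplies the ratio $q_1/q_0$ from Section~\ref{proofT1} by $1-1/n$. Also, $\omega(z,t)-z\to2it$ as $z\to i\infty$. Hence the first Fourier coefficients evolve by the exact laws
\begin{equation}\label{modes}
\hat\mu_{p^{(k)}}(1)=(1-1/n)^k\hat\mu_p(1),\qquad\hat u(1,t)=e^{-2t}\hat u_0(1).
\end{equation}
These coefficients are controlled by the gap errors. Indeed, let $v\gtrsim1$ be a probability density with $\|v-\frac1{2\pi}\|_{C^2}\le\kappa\lesssim1$, and let $E$ be the errors of points $x_j$ with respect to $v$. Then
\begin{equation}\label{modeerr}
\Big|\frac1N\sum_{j=1}^Ne^{-ix_j}-\hat v(1)\Big|\lesssim N\|E\|_\infty+\kappa N^{-2}.
\end{equation}
To see this, we may assume that the right side is small. By the midpoint rule it bounds $\|e\|_\infty$ up to a constant, and in the notation of Lemma~\ref{lem:step} we have $\xi_j=\xi_0+j/N+O(\|e\|_\infty)$. For equally spaced nodes the quadrature is exact on $e^{-2\pi i\xi}$, and \eqref{trap} applies to $e^{-iX(\xi)}-e^{-2\pi i\xi}$, whose $C^2$ norm is $O(\kappa)$.

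Now take $a,b\in[0,\frac12]$ and $n$ large. Let $u_0=\frac1{2\pi}(1+a\cos x)$, and let the roots of $p$ divide $\S$ into arcs of equal mass for $\frac1{2\pi}(1+b\cos x)$. Then $N\|E^0\|_\infty\lesssim|a-b|+bN^{-2}$. Since $f=-\frac i2(1+ae^{i\omega})$, we can take $\kappa\sim ae^{-2t}$ for $v=u(\cdot,t)$. Applying \eqref{modeerr} to $p$ and to $p^{(k)}$, and using \eqref{modes}, we get
\begin{equation}\label{lower}
N\|E^t\|_\infty\ge c\,\big|b(1-1/n)^k-ae^{-2t}\big|-C(a+b)N^{-2}e^{-2t}.
\end{equation}
Note that $e^{-2t-2t/n}\le(1-1/n)^k\le e^{-2t-t/n}$. We also use the rescaling $p(x)\mapsto p(qx)$, $u(x,t)\mapsto u(qx,qt)$, with a positive integer $q$. It multiplies the degree by $q$ and divides times and errors by $q$. It does not change $k$, $m$ or the order of magnitude of $\Delta$.

\smallskip
\emph{The term $\|E^0\|_\infty e^{-2t}$.} For $a=0$ we have $N\|E^0\|_\infty\sim b$, and \eqref{lower} gives $\|E^t\|_\infty\gtrsim\|E^0\|_\infty e^{-2t}$ for all $t\le n$.

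\emph{The term $tn^{-2}e^{-2t}$.} For $a=b$ we have $\|E^0\|_\infty\lesssim an^{-3}$, while $\|E^t\|_\infty\gtrsim atn^{-2}e^{-2t}$ for $C/n\le t\le n$. So the rate $n^{-2}$ cannot be improved even for analytic data.

\emph{The term $n^{-2}t^{\alpha-1}$.} Take $a=b=q^{-\alpha}/2$ and $k=N$, and rescale by $q$. The new data satisfy \eqref{reg} uniformly in $q$. At the new degree $n'=qn$ and time $t'=1/q$, the error is at least $cq^{-1-\alpha}n^{-2}=c(n')^{-2}(t')^{\alpha-1}$. The initial error is smaller than this by a factor of order $n$.

\emph{The term $n^{-1-\alpha}e^{-2t}$.} Take $p=\cos nx$ and
\[
u_0(x)=\frac1{2\pi}\Big(1+\frac{1}{4n^\alpha}\cos x\,(1-\cos2nx)\Big).
\]
Condition \eqref{reg} holds uniformly in $n$, $E^0=0$, and the roots remain equally spaced. For $t\ge1$ we have $\hat u(1,t)=\frac18n^{-\alpha}e^{-2t}$ and $|\pa_xu|\lesssim n^{-\alpha}e^{-2t}$. Hence $|u-\frac1{2\pi}|\gtrsim n^{-\alpha}e^{-2t}$ at some midpoint, and $\|E^t\|_\infty\gtrsim n^{-1-\alpha}e^{-2t}$.

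\emph{Theorem~\ref{mainthm2} and Corollary~\ref{cor}(i).} Take $a=0$, $k=N$ and $b\ge1/N$. Then $m=k$ and $\Delta\sim bk$. By \eqref{lower}, some gap has relative error at least $cb\sim\Delta/m$. Rescaling gives such examples with $k/N$ arbitrarily small.

\subsection{Continuous data}
The following proposition shows that Corollary~\ref{cor}(ii) cannot be upgraded to a bound that is linear in the initial error.

\begin{proposition}
There is a continuous positive probability density $u_0$ for which no constant $C$ satisfies
\[
\limsup_{n\to\infty}n\|E^t\|_\infty\le C\limsup_{n\to\infty}n\|E^0\|_\infty
\]
for all rational $t>0$ and all sequences of polynomials \eqref{poly} with $2nt\in\Z$.
\end{proposition}

\begin{proof}
Define $u_0$ through
\[
g_0(w)=2i+\sum_{j\ge1}2^{-j}e^{iq_jw},\qquad q_j=2^{3^j}.
\]
This function is continuous in $\overline{\C_+}$, with $\Im g_0\ge1$ and $|g_0|\le3$. So $u_0=-\frac1\pi\Im(1/g_0)$ is a continuous positive probability density.

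Let $t=1/q_j$. By continuity there is $x$ such that $\omega(x,t)=iy$ is purely imaginary, and $t\le y\le3t$. Put $\varphi(w)=\log(1-e^{-y}e^{iw})$. For small real $s$, the function $f_0+s\varphi$ is the transform of a continuous positive density $u_0^s$ with $|u_0^s-u_0|\le|s|/2$. Let the roots of $p$ divide $\S$ into arcs of equal mass for $u_0^s$. By Corollary~\ref{cor}(ii) for $u_0^s$, the errors with respect to $u$ satisfy
\[
N\|E^t\|_\infty\to\|1/u^s(\cdot,t)-1/u(\cdot,t)\|_\infty,\qquad N\|E^0\|_\infty\to\|1/u_0^s-1/u_0\|_\infty .
\]
If the constant $C$ existed, then $\pa_su^s(x,t)$ at $s=0$ would therefore be bounded uniformly in $j$. Differentiating \eqref{char} and \eqref{defm} in $s$, we find
\[
-\pi\,\pa_su^s(x,t)\big|_{s=0}=\Im\frac{\varphi(iy)}{1-tg_0'(iy)}.
\]
Here $\varphi(iy)=\log(1-e^{-2y})$ is real, and its modulus is comparable to $3^j$. Every term of the series for $tg_0'(iy)$ is a positive multiple of $i$. Thus $tg_0'(iy)=i\sigma$ with $\sigma\ge e^{-3}2^{-j}$, and $\sigma\le1$ by Lemma~\ref{lem:local}. The modulus of the derivative is then at least $c(3/2)^j$, a contradiction.
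\end{proof}

\begin{thebibliography}{99}

\bibitem{ALN} T.~Alazard, O.~Lazar and Q.-H.~Nguyen, \emph{On the dynamics of the roots of polynomials under differentiation}, J. Math. Pures Appl. \textbf{162} (2022), 1--22.

\bibitem{AGP} O.~Arizmendi, J.~Garza-Vargas and D.~Perales, \emph{Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{BB} S.~T.~Belinschi and H.~Bercovici, \emph{A new approach to subordination results in free probability}, J. Anal. Math. \textbf{101} (2007), 357--365.

\bibitem{BP} C.~Bertucci and V.~Pesce, \emph{Improved well-posedness for the limit flow of differentiation of roots of polynomials}, arXiv:2602.06826.

\bibitem{BHS} R.~B{\o}gvad, C.~H\"agg and B.~Shapiro, \emph{Rodrigues' descendants of a polynomial and Boutroux curves}, arXiv:2107.05710.

\bibitem{CJ} A.~Campbell and J.~Jalowy, \emph{P\'olya--Schur problems and free probability}, arXiv:2605.31356.

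\bibitem{FR} D.~W.~Farmer and R.~C.~Rhoades, \emph{Differentiation evens out zero spacings}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3789--3811.

\bibitem{FY} D.~W.~Farmer and M.~Yerrington, \emph{Crystallization of random trigonometric polynomials}, arXiv:math-ph/0601007.

\bibitem{GK} V.~Gorin and V.~Kleptsyn, \emph{Universal objects of the infinite beta random matrix theory}, arXiv:2009.02006.

\bibitem{GB} R.~Granero-Belinch\'on, \emph{On a nonlocal differential equation describing roots of polynomials under differentiation}, arXiv:1812.00082.

\bibitem{HK} J.~Hoskins and Z.~Kabluchko, \emph{Dynamics of zeroes under repeated differentiation}, arXiv:2010.14320.

\bibitem{Kab} Z.~Kabluchko, \emph{Repeated differentiation and free unitary Poisson process}, arXiv:2112.14729.

\bibitem{KT} A.~Kiselev and C.~Tan, \emph{The flow of polynomial roots under differentiation}, Ann. PDE \textbf{8} (2022); arXiv:2012.09080.

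\bibitem{STao} D.~Shlyakhtenko and T.~Tao, \emph{Fractional free convolution powers}, Indiana Univ. Math. J. \textbf{71} (2022).

\bibitem{St} S.~Steinerberger, \emph{A nonlocal transport equation describing roots of polynomials under differentiation}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4733--4744.

\end{thebibliography}

\end{document}
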